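# Laplacian growth and sandpiles on the Sierpinski gasket: a short proof of the exact solution and of limit shape universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Chen and Kudler-Flam on abelian sandpile growth from the corner of the Sierpinski gasket graph. The cluster is a ball, its radius obeys explicit recursions, and the radius follows a power law with log-periodic modulation. The proof rests on one scalar recursion and ten inequalities, most of which come from rounding a single harmonic function. It gives the modulation in closed form and bounds the error in the radius by a constant. We also prove directly that divisible sandpiles, rotor-router aggregation and internal DLA fill balls, which yields limit shape universality. A 13-particle example shows that the sharper rotor-router inclusions stated by Chen and Kudler-Flam can fail.

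## 1. Introduction and main results

On $\mathbb Z^d$, the divisible sandpile, rotor-router aggregation and internal diffusion-limited aggregation (IDLA) all grow Euclidean balls [LBG, LP], while the abelian sandpile appears not to. Chen and Kudler-Flam [CKF] showed that on the Sierpinski gasket all four models grow balls, and they solved the abelian sandpile exactly. Their solution follows chip configurations through interlocking diagrammatic inductions and an analysis of traps along a space-filling curve, and ends with the renewal theorem.

We work with odometers instead of configurations, and record only their fluxes at three corners. No result of [CKF] is used.

*Notation.* We write $\Delta u(v)=\sum_{w\sim v}(u(w)-u(v))$, $d_H=\log 3/\log 2$ and $N=3^n$. Triples are compared entrywise.

### 1.1. The Sierpinski gasket graph

Let $G_0$ be a unit triangle. Draw $G_n$ with corner $o$ on top and corners $x,y$ at the bottom left and right. Then $G_{n+1}$ consists of three translates of $G_n$:

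- the *top cell*, with corners $(o,p,q)$;
- the *left cell*, with corners $(p,x,z)$;
- the *right cell*, with corners $(q,z,y)$.

We call $p,q,z$ the *junctions*. Identify $G_n$ with the top cell and put $SG=\bigcup_n G_n$. The copies of $G_k$ obtained by subdivision are the *level-$k$ cells*. A function is *symmetric* if it is invariant under the left-right reflection.

The vertices at distance $r$ from $o$ form the horizontal *row* $r$, and rows $0,\dots,r$ form the ball $B_r$. Let $E_r$ be the number of edges in $B_r$, and put $\mathsf b_r=(E_r+1)/2$. Then $\mathsf b_r\le |B_r|$, and both have order $r^{d_H}$.

### 1.2. Growth models and shape theorems

Every model starts with mass $m$ at $o$. In the *divisible sandpile*, a vertex with mass above 1 shares the excess equally among its neighbors. In *IDLA* and *rotor-router aggregation*, each particle walks until it finds an empty vertex. In IDLA it performs simple random walk. In rotor-router aggregation, the exits from each vertex run periodically through its neighbors, in an arbitrary fixed order.

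**Theorem 1.** *Let $\mathsf b_R\le m<\mathsf b_{R+1}$ with $R\ge1$.*

1. *The set of vertices that topple in the divisible sandpile lies between $B_{R-1}$ and $B_R$.*
2. *For all large $m$, the set of occupied vertices and the set of vertices that have emitted a particle both lie between $B_{R-R^{0.95}}$ and $B_{R+R^{0.95}}$. This holds for every rotor mechanism, and almost surely for IDLA.*

In the *abelian sandpile*, a vertex $v$ holding at least $\deg v$ chips fires one chip to each neighbor. Let $A(m)$ be the set of vertices that fire. Let $S(m)$ consist of $o$ and the vertices that receive a chip.

**Theorem 2.**

1. *For every $m\geq 0$ there is an integer $r_m$ with $B_{r_m-1}\subset A(m)\subset S(m)=B_{r_m}$, where $B_{-1}=\emptyset$.*
2. *Put $r(\xi)=r_{\lfloor \xi\rfloor}$. As $\xi\to\infty$,*
$$r(\xi)=\xi^{1/d_H}\,\mathcal G(\log \xi)+O(1).$$
*Here $\mathcal G$ has period $\log 3$, and $\mathcal G(\log a)=\rho_i\,a^{-1/d_H}$ for $a\in I_i$, with $I_i$ and $\rho_i$ as in Theorem 5. In particular $\mathcal G$ has exactly eleven jumps per period, $\mathcal G(\log \xi)=\frac12\xi^{-1/d_H}$ for $\xi\in[\frac{10}9,\frac43)$, and*
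$$(2/9)^{1/d_H}<4^{-1/d_H}<\mathcal G<0.57<3/4.$$

### 1.3. Limit shape universality and the exact solution

Theorems 1 and 2 immediately give the following.

**Theorem 3.** *Started from the corner of $SG$, all four models have balls centered at $o$ as their limit shapes.*

To state the exact solution, stabilize $m$ chips at $o$ in $G_n$ without letting $x$ or $y$ fire. Let $m'$ be the number of chips that each of $x,y$ collects.

**Theorem 4.** *Let $n\ge1$ and $m=m_0+2\ell N$, with integers $m_0\in[4N,6N)$ and $\ell\ge0$. Then $m'$ is given by this table.*

| $m_0\in$ | $[4N,4N+2)$ | $[4N+2,\frac{40N}9)$ | $[\frac{40N}9,\frac{14N}3)$ | $[\frac{14N}3,\frac{16N}3)$ | $[\frac{16N}3,6N)$ |
|---|---|---|---|---|---|
| $m'-\ell N$ | $\frac{N+3}2$ | $\frac{N+5}2$ | $\frac{2N}3+1$ | $\frac{2N}3+2$ | $N+1$ |

*Moreover $r_m=2^n+r_{m'-2}$ whenever $4N\le m<12N$.*

**Theorem 5.** *Let $I_i$, $j$ and $i'$ be as in the table below, and let $a_i$ be the left endpoint of $I_i$. For $n\ge j+2$, the function $r$ is constant on $3^nI_i$, with value $2^n+r(3^{n-j}a_{i'})$.*

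| $i$ | $I_i$ | $m'-2$ for $m\in NI_i$ | $j$ | $i'$ | $\rho_i$ |
|---|---|---|---|---|---|
| 1 | $[4,\frac{40}9)$ | $\frac{N\pm1}2$ | 2 | 2 | $333/248$ |
| 2 | $[\frac{40}9,\frac{14}3)$ | $\frac{2N}3-1$ | 2 | 4 | $85/62$ |
| 3 | $[\frac{14}3,\frac{16}3)$ | $\frac{2N}3$ | 2 | 5 | $705/496$ |
| 4 | $[\frac{16}3,6)$ | $N-1$ | 2 | 9 | $46/31$ |
| 5 | $[6,\frac{58}9)$ | $\frac{3N\pm1}2$ | 1 | 2 | $209/124$ |
| 6 | $[\frac{58}9,\frac{22}3)$ | $\frac{5N}3-1,\ \frac{5N}3$ | 1 | 3 | $1697/992$ |
| 7 | $[\frac{22}3,8)$ | $2N-1$ | 1 | 4 | $54/31$ |
| 8 | $[8,\frac{26}3)$ | $\frac{5N\pm1}2,\ \frac{8N}3-1$ | 1 | 7 | $58/31$ |
| 9 | $[\frac{26}3,\frac{28}3)$ | $\frac{8N}3$ | 1 | 8 | $60/31$ |
| 10 | $[\frac{28}3,10)$ | $3N-1$ | 1 | 9 | $61/31$ |
| 11 | $[10,12)$ | in $[\frac{7N-1}2,4N-1]$ | 1 | 11 | $2$ |

*Remark (scope).* Theorems 2, 3, 4 and 5 correspond to Theorems 2, 3, 5 and 6 of [CKF], and Theorem 2 sharpens the error term there. Two statements of [CKF] are not reproved. One is the description of sandpile group identities, which we do not need. The other is its Theorem 1, a rotor-router bound with constant error. That bound is false as stated (§2.4), and we prove only the weaker bound in our Theorem 1.

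### 1.4. Key ideas behind the proofs

After subtracting a function of constant Laplacian, a sandpile odometer becomes an integer function with $\Delta u\le1$. The growth problem then reduces to deciding whether ten triples can be dominated by the corner fluxes of such a function. Five can, by explicit construction. Five cannot, by a minimum principle.

Several ingredients come from earlier work.

- Decomposing at cut points is due to Fairchild, Haim, Setra, Strichartz and Westura [FHSSW] and to [CKF].
- Our functions $M$ and $e$ are potentials for two chip patterns found in [CKF], where the arrowhead curve also appears. Kaiser, Sava-Huss and Überbacher [KSU] likewise describe a sandpile identity through its potential.
- Lemma 3.5 is a form of the acyclic orientation obstruction in chip-firing [BLS].
- The function $W_r$ is a multiple of the odometer of Huss and Sava-Huss [HS], who proved Theorem 1(1) on the two-sided gasket.
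- On that graph, the IDLA shape theorem is due to [CHST], with polynomial error bounds in [H]. Scaling limits for all three aggregation models appear in [FHKS]. Our §2.3 adapts the inner bound arguments of [LBG, LP] and the outer bound idea of [DLYY].

We use the standard *abelian property*: the order of moves does not affect the outcome, or its law for IDLA [DF, BL]. We also use the *least action principle* [FLP, LP, BL], in three forms.

- The abelian sandpile odometer $U_m$, which counts firings, is the least integer function $V\ge0$ with $m\mathbf 1_o+\Delta V\le\deg-1$. If some vertices may not fire, we require $V=0$ there in place of the inequality.
- The divisible sandpile odometer, measured per edge, is the least real function $V\ge0$ with $m\mathbf 1_o+\Delta V\le1$.
- If a particle configuration $\sigma$ and an integer function $V\ge0$ satisfy $\sigma+\Delta V\le1$, then in rotor-router aggregation from $\sigma$ each vertex $v$ emits at most $V(v)\deg v$ particles.

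Theorem 1 is proved in §2. Theorems 2, 4 and 5 are proved in §3, which needs only §2.1.

## 2. Aggregation on $SG$: Proof of Theorem 1

### 2.1. Three explicit functions

For a function on $G_n$, or on a cell, we compute $\Delta$ within that graph. Its *flux* is
$$J(u)=-\big(\Delta u(o),\Delta u(x),\Delta u(y)\big).$$
We use two elementary rules.

- When functions on two cells agree at a junction, the Laplacian of the glued function there is minus the sum of the two fluxes.
- At any vertex where $u\le u'$, we have $\Delta\min(u,u')\le\Delta u$.

**Lemma 2.1.**

(a) *For integers $a,b,c$ there is an integer function $h_{a,b,c}$ on $G_n$, harmonic off the corners, with corner values $5^n(a,b,c)$ and flux $N(2a-b-c,\,2b-a-c,\,2c-a-b)$.*

(b) *There is a symmetric integer function $M=M_n\ge0$ on $G_n$, vanishing on the bottom row, with $\Delta M\le1$ off the corners, flux $(N-1,0,0)$, and $M(o)=(5^n-2^n)/3$.*

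(c) *For $r\ge1$ there is a symmetric function $W_r$ on $B_r$, zero on row $r$ and positive above it, with*
$$\Delta W_r=\tfrac12\deg-E_r\mathbf 1_o,$$
*where $\Delta$ and $\deg$ are taken in $B_r$. If $2^k\mid r$, then $W_r\ge5^k$ on $B_{r-2^k}$. The function $W=W_{2^n}$ on $G_n$ is integer valued.*

*Proof.* (a) This is the classical $\frac15$–$\frac25$ rule. The case $n=0$ is clear. On $G_{n+1}$, use the parameters
$$(5a,\ 2a+2b+c,\ 2a+b+2c)\tag{2.1}$$
in the top cell, and the analogous ones in the other cells. The flux at $o$ is $3N(2a-b-c)$. The two fluxes at $p$ are $\pm3N(b-a)$ and cancel. The other corners and junctions are alike.

(b) Let $M_0=0$. Define $M_{n+1}$ to be $M_n$ on each lower cell and $M_n+M_n(o)+h_{1,0,0}$ on the top cell. The top flux is $(3N-1,-N,-N)$, so $\Delta M_{n+1}$ equals $1,1,0$ at $p,q,z$. Also $M_{n+1}(o)=2M_n(o)+5^n$.

(c) Let $W_1=\mathbf 1_o$. For $r=2^n+s$ with $1\le s\le2^n$, the ball $B_r$ is $G_n$ with a copy of $B_s$ hanging from each bottom corner. Thus $E_r=3N+2E_s$. Define $W_r$ to be $W_s$ on these copies, and
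$$W_{2^n}+W_s(o)+(E_s/N)\,h_{1,0,0}\quad\text{on }G_n.$$
The Laplacian is $(1+E_s)+(1-E_s)=2$ at the two gluing points and $1-E_r$ at $o$, as required. For $s=2^n$ we have $E_s/N=3$, which gives integrality and $W_{2^n}(o)=5^n$. The lower bounds follow by induction, since $W_r\ge W_s(o)$ on $G_n$. ∎

### 2.2. The divisible sandpile

Extend $W_r$ by zero. Then $\Delta(W_r/2)=1-\mathsf b_r\mathbf 1_o$ on $B_{r-1}$, and $\Delta(W_r/2)\le1$ elsewhere.

Let $u$ be the odometer. Least action gives $u\le W_{R+1}/2$. On the other hand, $u-W_R/2$ is superharmonic on $B_{R-1}$ and nonnegative outside it, so $u\ge W_R/2$. This proves Theorem 1(1).

### 2.3. Rotor-router and IDLA clusters

*Inner bound.* Choose $k$ with $2^k\asymp R^{0.8}$, and let $r$ be the largest multiple of $2^k$ not exceeding $R$. Launch the particles, but pause those that reach row $r$.

Fix $w\in B_{r-2^k}$. Let $\gamma\ge0$ vanish outside $B_{r-1}$ and satisfy $\Delta\gamma=-\mathbf 1_w$ on $B_{r-1}$. Both $\max\gamma$ and $\sum_{\rm edges}(\nabla\gamma)^2$ equal the effective resistance from $w$ to row $r$, which is at most $2r$. Summing by parts against $W_r/2$ gives
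$$m\gamma(o)-\sum_v\gamma(v)\ \ge\ \tfrac12W_r(w)\ \ge\ \tfrac12 5^k\ \ge\ cR^{1.85}.$$

Let $\Phi$ be the sum of $\gamma$ over the particle positions. It starts at $m\gamma(o)$ and ends at most $\sum_v\gamma(v)$, so it drops by at least $cR^{1.85}$. Suppose $w$ emits no particle. Then every step is taken from a vertex where $\gamma$ is harmonic.

- For rotors, full turns leave $\Phi$ unchanged. By Cauchy–Schwarz, the incomplete turns change it by at most $2\sum_{\rm edges}|\nabla\gamma|\le2\sqrt{2rE_r}=O(R^{1.3})$. This is a contradiction for large $R$.
- For IDLA, pause particles at $w$ as well. Then $\Phi$, observed after each particle stops, is a martingale with $m$ increments bounded by $2r$. By Azuma's inequality, the drop has probability at most $\exp(-cR^{0.1})$.

So every vertex of $B_{r-2^k}$ emits a particle, except for an IDLA event whose probability is summable in $m$.

*Outer bound.* A layer of level-$k$ cells at distance $O(R)$ from $o$ has $O(R/2^k)$ cells. So the number of particles not settled in $B_{r-2^k}$ is
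$$X\le|B_{r+2^k}\setminus B_{r-2^k}|=O\big(R(3/2)^k\big)=O(R^{1.47}).$$
Choose $j$ with $2^j\asymp R^{0.93}$, so that $X<3^{j-1}$ for large $R$. Let $r'$ be the least multiple of $2^j$ with $r'\ge r$.

For rotors, resume the process, pausing particles only at the tops of the level-$j$ cells that hang from row $r'$. Let $\sigma$ be the resulting configuration. Let $V$ equal $M_j(o)$ on $B_{r'}$, $M_j$ on each hanging cell, and $0$ below. Each top holds at most $X$ particles, so $\sigma+\Delta V\le1$ by Lemma 2.1(b). By least action, the cluster lies in $B_{r'+2^j}$.

For IDLA, release the paused particles one at a time. Suppose one reaches the top $v$ of a level-$j$ cell lying below row $r'$. Since $X<3^{j-1}$, the top subcell of that cell contains an empty vertex $w$. Let $\Gamma$ be the Green function of $-\Delta$ on the two level-$j$ cells at $v$, killed at their other four corners. By Lemma 2.1(a),
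$$\Gamma(v,w)=\frac{h_{1,0,0}(w)}{4\cdot3^j}\ge\frac1{10}\Big(\frac53\Big)^j.$$
The same lemma shows that the resistance between two corners of a level-$i$ cell is at most $\frac23(\frac53)^i$. We can join $w$ to a killed corner using at most one cell of each level $i\le j$, so $\Gamma(w,w)\le(\frac53)^{j+1}$.

The walk therefore hits $w$ before those four corners with probability $\Gamma(v,w)/\Gamma(w,w)\ge0.06$. To leave $B_{R+R^{0.95}}$, it must survive $cR^{0.02}$ successive trials of this kind, one per layer. A union bound and the Borel–Cantelli lemma complete the proof of Theorem 1. ∎

### 2.4. An example with thirteen particles

Since $\mathsf b_3=8$ and $\mathsf b_4=14$, Theorem 1 of [CKF] asserts that 13 rotor particles always settle within $B_4$. Label rows 1 to 4 from left to right as
$$a,b;\qquad p,c,q;\qquad s_0,\dots,s_3;\qquad t_0,\dots,t_4.$$
Consider the following rotor orders and exit counts.

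| vertex | order of exits | count | vertex | first exits | count |
|---|---|---|---|---|---|
| $o$ | $a,b$ | 24 | $s_0$ | $t_0,t_1$ | 2 |
| $a$ | $o,c,p,b$ | 23 | $s_1$ | $t_1$ | 1 |
| $b$ | $o,c,a,q$ | 23 | $s_2$ | $q$ | 1 |
| $c$ | $a,b,q,p$ | 16 | $s_3$ | $q$ | 1 |
| $p$ | $s_0,s_1,a,c$ | 9 | $t_1$ | $t_0$ | 1 |
| $q$ | $b,c,s_2,s_3$ | 10 | $t_0$ | to row 5 | 1 |

These exits leave one particle at each listed vertex and one in row 5, and the last exits contain no cycle.

By [FL, Theorem 1], finitely supported exit counts are the true ones provided that they leave at most one particle everywhere, leave exactly one on their support, and have acyclic last exits. So the cluster reaches row 5.

## 3. Abelian sandpile growth on $SG$: Proofs of Theorems 2, 4 and 5

### 3.1. Tiles and a scalar recursion

A *tile* is an integer function $u$ on $G_n$ with $\Delta u\le1$ off the corners. Let $\mathcal T_n$ be the set of integer triples $t$ such that $t\le J(u)$ for some tile $u$. This set is invariant under permutations of the entries, and under adding the flux of any $h_{a,b,c}$.

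Tiles are related to sandpiles by Lemma 2.1(c). For an integer function $U$ on $G_n$, put $u=U-W$. Then
$$m\mathbf 1_o+\Delta U\text{ is stable off }\{x,y\}\iff u\text{ is a tile with flux at least }m-3N\text{ at }o.\tag{3.1}$$
Moreover, $\Delta U(x)$ equals $1$ minus the flux of $u$ at $x$.

For integers $s$, define
$$f_n(s)=\min\{k:(s,-k,-k)\in\mathcal T_n\},\qquad g_n(s)=\min\{k:(s,-k,0)\in\mathcal T_n\}.$$
These minima exist, because the $h_{a,b,c}$ are tiles and the total flux of a tile is at most $|G_n|$. Both functions are nondecreasing, and
$$f_n(s+2N)=f_n(s)+N.\tag{3.2}$$
Taking the minimum of a tile and its mirror image shows that $f_n(s)$ is attained by a symmetric tile.

**Lemma 3.1.** $f_{n+1}(s)=g_n(f_n(s)-1)$.

*Proof.* A symmetric tile on $G_{n+1}$ consists of a symmetric tile on the top cell, a tile on the left cell, and its mirror image on the right cell. The values can always be matched by adding a constant to the top tile. The only remaining condition is that the two fluxes at each junction sum to at least $-1$.

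At $z$ the two fluxes are equal integers, so they must be nonnegative. At $p$, the largest possible top flux is $-f_n(s)$, so the left tile needs flux at least $f_n(s)-1$. ∎

The following proposition contains everything we need about $g_n$. It is proved in §§3.2–3.4.

**Proposition 3.2.** *For $n\ge1$, the following hold.*

| | not in $\mathcal T_n$ | in $\mathcal T_n$ |
|---|---|---|
| (1) | $(\frac{3N-1}2,-\frac{3N-1}2,0)$ | $(\frac{3N-1}2,-\frac{3N+1}2,0)$ |
| (2) | $(\frac{3N+1}2,-\frac{3N+1}2,0)$ | $(\frac{5N}3,-\frac{3N+3}2,0)$ |
| (3) | $(2N-1,1-2N,0)$ | $(2N-1,-2N,0)$ |
| (4) | $(2N,-2N,0)$ | $(3N,-2N-1,0)$ |
| (5) | $(\frac{10N}3,1-3N,0)$ | $(4N-1,-3N,0)$ |

In each row the second entries differ by one. So each row determines $g_n$ on the closed interval between its two first entries.

### 3.2. A harmonic function modulo 2 and 3

Let $h=h_{1,-1,0}$, which has flux $(3N,-3N,0)$. Call a vertex *odd* or *even* according to the parity of $h$. Orient every level-0 cell in the same rotational sense as $o\to x\to y\to o$.

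**Lemma 3.3.**

(a) *Along every oriented edge, $h$ increases by $1$ modulo $3$.*

(b) *Every level-0 cell has exactly one even vertex. The odd vertices, with the edges between them, form a simple path from $o$ to $x$. This path runs through the top, right and left cells as $o\to q\to z\to x$, and $p,y$ are even.*

*Proof.* If $b-a\equiv c-b\equiv a-c\equiv1\pmod3$, then (2.1) is congruent to $(-a,-c,-b)$, which has the same property. The other cells are alike, and (a) follows by induction.

Modulo 2, the triple (2.1) is $(a,c,b)$. So $p$ is even, $q$ and $z$ are odd, and each of the three cells has exactly one even corner. Induction gives (b). ∎

The path in (b) is Sierpinski's arrowhead curve.

### 3.3. Constructing tiles

Rows (3), (4) and (5) of the right column come from $M$ and its rotations. They are dominated, respectively, by
$$(N-1,0,0)+(N,-2N,N),\qquad(0,N-1,0)+(3N,-3N,0),\qquad(N-1,0,0)+(3N,-3N,0).$$

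Next let $e=\lfloor h/2\rfloor=\frac12(h-\mathbf 1_{\rm odd})$. By Lemma 3.3(b), off the corners $\Delta e$ is $1$ at odd vertices and $-2$ at even ones. So $e$ is a tile, and
$$J(e)=\Big(\frac{3N-1}2,\,-\frac{3N+1}2,\,1\Big).$$
This gives row (1).

Call an integer function $v$ a *correction* if $e+v$ is a tile. Equivalently, off the corners, $\Delta v\le0$ at odd vertices and $\Delta v\le3$ at even ones. This depends only on the parity pattern. It therefore makes sense on each of the three cells, whose corners we list in the order (start of the path, end of the path, even corner).

Adding $J(e)$ to the flux in the next lemma gives row (2).

**Lemma 3.4.** *For $n\ge1$ there is a correction $K_n$ with flux at least $(\frac{N+3}6,-1,-1)$.*

*Proof.* Let $M^y$ be $M$ rotated so that its top lies at $y$. Then $M^y+h_{1,0,0}-e$ is a correction with flux $(\frac{N+1}2,\frac{N+1}2,-2)$. After subtracting a constant, its corner values are $(\beta_n,\beta_n,0)$, where
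$$\beta_n=(5^n+2^{n+1}+3)/6.$$
Direct calculation gives $\beta_n-1\le5^{n-1}$ and $\beta_{n+1}\ge3\beta_n$ for $n\ge1$.

We now lower this correction at $x$. Let $\psi$ equal $5^{n-1}-h_{0,1,0}$ on the left cell of $G_n$, and $5^{n-1}$ elsewhere. It is superharmonic except at $x$, where it vanishes and has flux $-2N/3$. For an integer $d\in[0,5^{n-1}]$, adding $\min(\psi-d,0)$ produces a correction $P_d$ with
$$\text{corner values }(\beta_n,\beta_n-d,0),\qquad J(P_d)\ge\Big(\frac{N+1}2,\frac{3-N}6,-2\Big).$$

We construct $K_n$ by induction, with corner values $(a,0,c)$ satisfying $1\le c\le a\le\beta_n/2$. On $G_1$, let $K_1$ be $0$ at $p,x$ and $1$ elsewhere. Its Laplacian is $3,-1,-2$ at $p,q,z$. Its flux is $(1,-1,0)$, and $a=c=1$.

Given $K_n$, put $d=\beta_n+c-2a$. Then $0\le d\le\beta_n-1\le5^{n-1}$. Define $K_{n+1}$ cell by cell:

| cell | function | corner values |
|---|---|---|
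| top $(o,q,p)$ | $P_d+c$ | $(\beta_n+c,\ 2a,\ c)$ |
| right $(q,z,y)$ | $K_n+a$ | $(2a,\ a,\ a+c)$ |
| left $(z,x,p)$ | $K_n$ | $(a,\ 0,\ c)$ |

The values agree at the junctions. The fluxes sum to at least $1$ at $q$, at least $0$ at $z$, and at least $-3$ at the even junction $p$. So $K_{n+1}$ is a correction, with flux at least $(\frac{3N+3}6,-1,-1)$. Its corner values satisfy
$$1\le a+c\le\beta_n+c\le\tfrac32\beta_n\le\tfrac12\beta_{n+1}.\qquad∎$$

### 3.4. Excluding tiles

For a real function $\phi$ on $G_n$, put $\Delta^+\phi(v)=\sum_{w\sim v}\lceil\phi(w)-\phi(v)\rceil$.

**Lemma 3.5.** *If $\Delta^+\phi\ge2$ off the corners, then the triple $t_\phi$ of corner values of $1-\Delta^+\phi$ is not in $\mathcal T_n$.*

*Proof.* Let $u$ be a tile, and let $v$ minimize $u-\phi$. Since $u$ is integer valued, $\Delta u(v)\ge\Delta^+\phi(v)$. So $v$ is a corner, and the flux of $u$ there is less than $1-\Delta^+\phi(v)$. ∎

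*Rows (1) and (2).* Take $\phi=h/2\pm\varepsilon\tau$ with $\varepsilon>0$ small. Here $\tau$ is the position along the odd path, and is $0$ at even vertices. Compare the rounded increments of $\phi$ with the increments of $h/2$.

An edge with an even end gains $\frac12$ in both directions. A path edge gains $1$ in the direction of increasing $\pm\tau$, and $0$ in the other. Hence $\Delta^+\phi=2$ off the corners, and
$$t_\phi=\Big(\frac{3N\mp1}2,-\frac{3N\mp1}2,0\Big).$$

*Row (4).* Take $\phi=2h/3$. By Lemma 3.3(a), each level-0 cell at a vertex contributes a rounding gain of $\frac13+\frac23=1$. Hence $\Delta^+\phi=2$ off the corners, and $t_\phi=(2N,-2N,0)$.

*Row (3).* Let $\pi$ be the Euclidean coordinate in the direction from $o$ to $x$. Add to $2h/3$ the function equal to $(\frac13+\varepsilon)\pi$ on the side $ox$ and to $(\frac13-\varepsilon)\pi$ elsewhere. The increments along oriented edges were all $\frac23$ modulo 1. They now move from $\frac23$ to:

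- nearly $\frac12$, on edges not parallel to $ox$;
- $1-\varepsilon$, on parallel edges off the side $ox$;
- $1+\varepsilon$, on the side $ox$.

Only in the last case does the rounding change: up by one forwards, and down by one backwards. So $\Delta^+\phi$ rises by one at $o$, falls by one at $x$, and is otherwise unchanged. This gives $t_\phi=(2N-1,1-2N,0)$.

Row (5) needs one more lemma, which will also show that our odometers are nonnegative.

**Lemma 3.6.** *Let $n\ge1$, and let $u$ be a tile with flux at least $N/3$ at $o$. Then either $u(x)=\min u$, or $u(y)=\min u$ and the flux at $y$ is at most $-2$.*

*Proof.* Add $(-2N,N,N)$ to the excluded triple in row (1), and permute the entries. This shows that $(N,-\frac{N+1}2,-\frac{N-1}2)\notin\mathcal T_n$. Hence $f_n(N)\ge\frac{N+1}2$.

Say that a vertex set *spreads* if repeatedly adjoining vertices with at least two neighbors in the set exhausts the graph. We claim that for any tile $u\ge0$ with flux at least $N/3$ at $o$, the set $\{u>0\}$ together with either bottom corner spreads.

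For $n=1$ we have $u(o)>0$, and both $\{o,x\}$ and $\{o,y\}$ spread. At level $n+1$ the flux at $o$ is at least $N$. We may assume that $u$ is symmetric, since taking the minimum with its mirror image only shrinks $\{u>0\}$. As in Lemma 3.1, each lower cell then has flux at least
$$f_n(N)-1\ge\tfrac{N-1}2\ge\tfrac N3$$
at its top. By induction, we spread from $x$ over the left cell, then from $z$ over the right cell, and from $p$ over the top cell. The case of $y$ is the mirror image. This proves the claim.

Now normalize $\min u=0$, and suppose $u(x)>0$. Then $\{u>0\}$ spreads. The first vertex $v$ adjoined has $u(v)=0$ and $\Delta u(v)\ge2$, so it is a corner. It is neither $o$ nor $x$, so $v=y$. ∎

A positive flux at $x$ rules out $u(x)=\min u$. Hence $(N/3,1,0)\notin\mathcal T_n$, and adding $(3N,-3N,0)$ gives row (5). This completes the proof of Proposition 3.2. ∎

Lemma 3.6 also has the following consequence, which is immediate for $n=0$:
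$$\text{a symmetric tile with flux at least }N\text{ at }o\text{ attains its minimum at }x\text{ and }y.\tag{3.3}$$

### 3.5. Solving the recursion

**Proposition 3.7.** *For $n\ge1$ and integers $s\in[N,3N)$, the value $f_n(s)$ is given by this table.*

| $s\in$ | $[N,N+2)$ | $[N+2,\frac{13N}9)$ | $[\frac{13N}9,\frac{5N}3)$ | $[\frac{5N}3,\frac{7N}3)$ | $[\frac{7N}3,3N)$ |
|---|---|---|---|---|---|
| $f_n(s)$ | $\frac{N+1}2$ | $\frac{N+3}2$ | $\frac{2N}3$ | $\frac{2N}3+1$ | $N$ |

*Proof.* On $G_0$, the fluxes are the triples with sum zero whose entries are congruent modulo 3. So $f_0(s)=\lceil s/2\rceil$, $g_0(1)=2$ and $g_0(2)=g_0(3)=3$. By Lemma 3.1, the values of $f_1$ at $3,\dots,8$ are $2,2,3,3,3,3$. This is the case $n=1$, in which the second and third intervals contain no integer.

Assume the table at level $n$. Then (3.2) gives the middle column below. The five rows of Proposition 3.2, together with Lemma 3.1, give the last column.

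| $s\in$ | $f_n(s)-1$ | $f_{n+1}(s)$ |
|---|---|---|
| $[3N,3N+2)$ | $\frac{3N-1}2$ | $\frac{3N+1}2$ |
| $[3N+2,\frac{13N}3)$ | in $[\frac{3N+1}2,\frac{5N}3]$ | $\frac{3N+3}2$ |
| $[\frac{13N}3,5N)$ | $2N-1$ | $2N$ |
| $[5N,7N)$ | in $[\frac{5N-1}2,3N-1]$ | $2N+1$ |
| $[7N,9N)$ | in $[\frac{7N-1}2,4N-1]$ | $3N$ |

This is the table at level $n+1$. ∎

### 3.6. The cluster is a ball

Let $n\ge0$ and $m\ge4N$. Take a symmetric tile $u$ attaining $f_n(m-3N)$, normalized by $u(x)=u(y)=0$. By (3.3), $u\ge0$.

Let $U$ be the odometer in $G_n$ when $x,y$ may not fire, so that $m'=\Delta U(x)$. By (3.1) and least action, $U\le W+u$. Both sides vanish at $x$, so $m'\le f_n(m-3N)+1$. Applying (3.1) to $U$ itself gives the reverse inequality. Thus
$$m'=f_n(m-3N)+1.\tag{3.4}$$
With Proposition 3.7 and (3.2), this proves the table in Theorem 4.

**Proposition 3.8.** *Let $n\ge0$, $4N\le m<12N$ and $k=m'-2$. Then $0\le k<4N$. The odometer $U_m$ vanishes outside $G_{n+1}$, is a copy of $U_k$ on each lower cell of $G_{n+1}$, and satisfies $U_m\ge W+U_k(o)$ on $G_n$.*

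*Proof.* The bounds on $k$ follow from $f_n(N)\ge1$ and $f_n(9N-1)=4N$. By (3.1), $W+M$ extended by zero stabilizes $4N-1$ chips, so $U_k\le W+M$. Hence $U_k$ vanishes on and below the bottom row of $G_n$, and it sends at most one chip to each bottom corner.

Let $V$ be $U_k$ on each lower cell, $W+u+U_k(o)$ on $G_n$, and zero elsewhere. Then $V\ge0$. At the junctions $p,q$ we have $\Delta V\le m'+(1-k)=3$. At $z$ and at the bottom corners we have $\Delta V\le2$. So $V$ stabilizes $m$ chips, and $U_m\le V$.

Conversely, $U_m$ is symmetric, and $U_m-W$ is a tile on $G_n$ with flux at least $m-3N$ at $o$. So the top cell contributes at least $m'$ to $\Delta U_m(p)$, and the left cell contributes at most $3-m'=1-k$. The restriction of $U_m$ to the left cell vanishes on its bottom row, because $U_m\le V$. Extended by zero, it therefore stabilizes $k$ chips, and so it dominates $U_k$.

The last assertion is (3.3), applied to $U_m-W$. ∎

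*Proof of Theorem 2(1) and of the recursion in Theorem 4.* We use induction on $m$. Part (1) holds for $m\le3$, with $r_0=r_1=0$ and $r_2=r_3=1$. For $m\ge4$, apply Proposition 3.8.

If $k\ge2$, then $U_k(o)>0$. So $A(m)$ is $G_n$ together with two hanging copies of $A(k)$, and likewise for $S(m)$.

If $k\le1$, then $U_k=0$. Since $W>0$ above the bottom row, $B_{2^n-1}\subset A(m)\subset G_n\setminus\{x,y\}$. Hence $S(m)=G_n$.

In both cases part (1) holds, with $r_m=2^n+r_k$. ∎

### 3.7. Radial recursions and log-periodic oscillations

*Proof of Theorem 5.* The third column of the table is read off from Theorem 4. For $n\ge j+2$, its entries lie in $3^{n-j}I_{i'}$. We apply $r_m=2^n+r_{m'-2}$.

For $i\in\{2,3,4,7,9,10\}$, the number $m'-2$ takes a single value. So $r$ is constant on $3^nI_i$ for every $n\ge1$. For $i=11$, induction from $r_{10}=r_{11}=2$ gives $r=2^{n+1}$ on $3^nI_{11}$.

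These cases include every target $i'$ except those of rows 3 and 9. In those two rows, $m'-2$ is exactly $3^{n-j}a_{i'}$. The theorem follows. ∎

In [CKF], any point of $I_{i'}$ is allowed in place of $a_{i'}$. By the same argument the two forms are equivalent, except when $i=3$ and $n=4$. There the restriction is needed, since $r_{54}=6$ and $r_{56}=7$.

*Proof of Theorem 2(2).* The listed numbers satisfy $\rho_i=1+2^{-j}\rho_{i'}$. By Theorem 5, for $n\ge4$,
$$r(3^na_i)-2^n\rho_i=r(3^{n-j}a_{i'})-2^{n-j}\rho_{i'}.$$
Iterating down to $n\le3$ shows that these differences are bounded. So for $\xi=3^na$ with $a\in I_i$,
$$r(\xi)=2^n\rho_i+O(1)=\xi^{1/d_H}\rho_i\,a^{-1/d_H}+O(1).$$

Since $\rho_1<\dots<\rho_{11}<2\rho_1$, there are exactly eleven jumps per period. The formula on $[\frac{10}9,\frac43)$ is the case $i=11$, $a=9\xi$. Finally, $\mathcal G$ decreases between jumps, and its one-sided values at the endpoints range from $4^{-1/d_H}=0.417\ldots$ to $\rho_1\,4^{-1/d_H}<0.57$. ∎

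## 4. Open questions

**Question 1.** What is the worst-case error for rotor-router aggregation on $SG$? The example in §2.4 refutes the constants stated in [CKF], but it does not decide whether the error is bounded uniformly over all rotor mechanisms.

**Question 2.** For which nested fractals do finitely many flux inequalities close the recursion, as Proposition 3.2 does here?
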